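# Spinning Two-Body Scattering from a Single Angle: Exact Reconstruction and All-Order Spin Kicks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the conservative scattering of two bodies with arbitrarily oriented spins is completely encoded in the angle between the incoming and outgoing momenta, regarded as a function of the incoming state. This was observed by Jakobsen and Mogull at third post-Minkowskian (PM) order and quadratic order in spin. We derive an exact, gauge-invariant transport equation for the impulse and spin kicks in which the angle acts as a Hamiltonian. Without expanding in $G$ or in spin, we prove that at large angular momentum scattering maps and angles are in one-to-one correspondence. The angle also fixes a unique isotropic Hamiltonian at every PM and spin order. Through quadratic order in both spins we reduce the observables to single quadratures, valid to all orders in $G$ for any masses and multipole couplings. Time reversal then yields four all-order relations among the spin-spin coefficients of the angle, which we test against published 3PM results.

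---

Gravitational-wave models of precessing binaries increasingly draw on two-body scattering, where the dynamics is summarized by gauge-invariant asymptotic data. For spins aligned with the orbital angular momentum, the conservative data reduce to one scattering angle, which determines a Hamiltonian [1–3]. For generic spins the orbit leaves its plane and both spins precess, so one needs the full impulse and two spin kicks.

These observables have been computed to all orders in spin at 1PM order [4], through quadratic [5,6] and quartic [7,8] order in spin at 3PM order, and through linear order at 4PM order [9,10]. The aligned-spin angle has recently reached $\mathcal O(G^4S^2)$ [11]. Generic-spin results are usually packaged in an eikonal phase [12], or in the logarithm of the $S$-matrix, the Magnusian [8,13–16]. The observables are then recovered order by order from a series of nested brackets.

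In Ref. [6], Jakobsen and Mogull found that a directly observable scalar does the same job at $\mathcal O(G^3S^2)$. Matching only the total deflection angle fixed every coefficient of their Hamiltonian, and with it the impulse and spin kick (see also Ref. [17]). This came out of an explicit fixed-order calculation, and they left a direct gauge-invariant relation as an open problem. We know of no later extension. Recent work instead describes generic-spin scattering as needing more than one angle [16,18]. That is true of a single event, but we will see that it is not true of the angle as a function.

In this paper we find the direct relation and remove both truncations. Our results are:

- **(A)** an exact bijection between conservative scattering maps and angles at large angular momentum, with a convergent reconstruction;
- **(B)** the determination of the observables and the Hamiltonian by the angle, at all orders in $G$ and spin;
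- **(C)** closed expressions for the observables through quadratic order in spin, to all orders in $G$.

The main tool is classical: a Lagrangian submanifold lying in a hypersurface is a union of characteristics of that hypersurface [19]. We evaluate no new loop integrals, and dissipative effects are outside our scope.

Section I sets out our assumptions and Section II derives the transport equation. Sections III, IV and V establish (A), (B) and (C) respectively, and Section V also contains the comparison with 3PM data. We conclude in Section VI.

## I. Conservative scattering maps

### A. Asymptotic phase space

We work in the center-of-mass frame at fixed energy $E$, with Lorentz factor $\gamma$ and momentum $p_\infty=m_1m_2\sqrt{\gamma^2-1}/E$. The spins are the canonical (Pryce-Newton-Wigner) ones. An asymptotic state is $z=(\mathbf n,\mathbf L,\mathbf S_1,\mathbf S_2)$, where $\mathbf n=\mathbf p/p_\infty$, $\mathbf n\cdot\mathbf L=0$, and the lengths $|\mathbf S_i|$ are fixed. We drop the time shift conjugate to $E$, which carries the Coulomb logarithm. The non-zero brackets are

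$$\{L^r,L^s\}=\epsilon^{rst}L^t,\qquad \{L^r,n^s\}=\epsilon^{rst}n^t,\qquad \{S_i^r,S_i^s\}=\epsilon^{rst}S_i^t. \tag{1}$$

The symplectic form $\omega$ is normalized so that contracting it with the flow $\{\,\cdot\,,f\}$ gives $df$.

Each state carries a right-handed triad $(\mathbf n,\hat{\mathbf b},\hat{\mathbf L})$, with $\hat{\mathbf b}=\hat{\mathbf L}\times\mathbf n$. We write $\sigma_i=(\sigma_i^n,\sigma_i^b,\sigma_i^L)$ for the components of $\mathbf S_i$ in this triad, $L=|\mathbf L|$ and $b=L/p_\infty$. A rotationally invariant function depends only on $(L,\sigma)$.

Primes denote outgoing quantities. We call a smooth map $\Phi:z\mapsto z'$ *conservative* if it preserves $\omega$ and the total angular momentum $\mathbf J=\mathbf L+\mathbf S_1+\mathbf S_2$. Such a map commutes with rotations, since $\mathbf J$ generates them. Examples are the scattering map of a rotationally invariant Hamiltonian and the map generated by a Magnusian [16].

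### B. Scattering angle

We parameterize the outgoing direction as

$$\mathbf n'=\cos\theta\,\mathbf n+\sin\theta\,(\cos\psi\,\hat{\mathbf b}+\sin\psi\,\hat{\mathbf L}),\qquad 
\mathbf k:=\frac{\mathbf n\times\mathbf n'}{\sin\theta}=\cos\psi\,\hat{\mathbf L}-\sin\psi\,\hat{\mathbf b}. \tag{2}$$

The impulse is $\Delta\mathbf p=p_\infty(\mathbf n'-\mathbf n)$. Hence $|\Delta\mathbf p|=2p_\infty\sin(\theta/2)$, and $\theta(L,\sigma)$ is the angle $\theta_{\rm cons}$ of Ref. [6]. The azimuth $\psi$ measures the out-of-plane deflection. With $\Delta\mathbf S=\Delta\mathbf S_1+\Delta\mathbf S_2$, conservation of $\mathbf J$ and $\mathbf n'\cdot\mathbf L'=0$ give

$$u:=\mathbf L\cdot\mathbf n'=L\sin\theta\sin\psi=\mathbf n'\cdot\Delta\mathbf S. \tag{3}$$

We call a smooth function $\theta$ *admissible* if, uniformly in $\sigma$,

$$\theta=\frac{\kappa}{L}+\vartheta(L,\sigma),\qquad (L\partial_L)^a\partial_\sigma^c\,\vartheta=\mathcal O(L^{-2})\quad\text{for all }a,c, \tag{4}$$

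with a constant $\kappa>0$. It is convenient to extend $\theta$ to a neighborhood of the spin spheres; nothing depends on the extension. In general relativity $\kappa=2Gm_1m_2(2\gamma^2-1)/\sqrt{\gamma^2-1}$.

A conservative map is *admissible* if its angle is admissible, if $\Delta\mathbf S_i\to0$ uniformly as $L\to\infty$, and if $\cos\psi>0$ at large $L$. The last condition says that the force is attractive.

## II. Transport equation

For any conservative map, wherever $\sin\theta\neq0$,

$$\boxed{\;\mathbf k\cdot\frac{\partial\,\mathbf n'}{\partial\mathbf L}=\{\mathbf n',\theta\},\qquad \mathbf k\cdot\frac{\partial\,\mathbf S_i'}{\partial\mathbf L}=\{\mathbf S_i',\theta\}.\;} \tag{5}$$

The derivatives and brackets act on the incoming variables. Thus the angle is the Hamiltonian that governs how the outgoing state responds to a translation of $\mathbf L$ along $\mathbf k$.

At leading order Eq. (5) gives $\Delta\mathbf S_i=\{I_r,\mathbf S_i\}$ with $\partial_LI_r=-\theta$. This is the familiar radial-action formula [15], of which Eq. (5) is an exact version.

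### A. Derivation

For a fixed unit vector $\mathbf e$, define

$$F_{\mathbf e}(z)=\arccos(\mathbf n\cdot\mathbf e)-\theta(z). \tag{6}$$

By definition $\theta=\arccos(\mathbf n\cdot\mathbf n')$. At a point where $\mathbf n'(z)=\mathbf e$, the terms containing $d\mathbf n$ therefore cancel from $dF_{\mathbf e}$, leaving

$$dF_{\mathbf e}=\frac{\mathbf n\cdot d\mathbf n'}{\sin\theta}. \tag{7}$$

The outgoing variables obey the brackets (1), because $\Phi$ is canonical. So at that point

$$\{\mathbf n',F_{\mathbf e}\}=0,\qquad\{\mathbf S_i',F_{\mathbf e}\}=0,\qquad\{\mathbf L',F_{\mathbf e}\}=\mathbf k. \tag{8}$$

For any function $f$ of the incoming state, Eq. (1) gives $\{f,\arccos(\mathbf n\cdot\mathbf e)\}=\mathbf k\cdot\partial f/\partial\mathbf L$ there. The first two equations in (8) are then Eq. (5).

### B. Characteristics

Let $\mathcal V$ be the vector field $\{\,\cdot\,,F_{\mathbf e}\}$, evaluated with $\mathbf e=\mathbf n'(z)$. We call its integral curves *characteristics*. They are curves in the space of incoming states, and their parameter $\lambda$ is not a time.

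By Eq. (8), $\mathbf n'$ and $\mathbf S_i'$ are constant along a characteristic. Each characteristic therefore solves Hamilton's equations for $F_{\mathbf e}$, with $\mathbf e$ constant and $F_{\mathbf e}=0$. Those equations involve nothing but $\theta$.

Let us write them out for any solution with $F_{\mathbf e}=0$, defining $\psi$, $\mathbf k$ and $u=\mathbf L\cdot\mathbf e$ by Eq. (2) with $\mathbf e$ in place of $\mathbf n'$. Set

$$\mathbf T_i=\{\mathbf S_i,\theta\}=\frac{\partial\theta}{\partial\mathbf S_i}\times\mathbf S_i,\qquad \mathbf T=\mathbf T_1+\mathbf T_2.$$

Using $\{\mathbf J,\theta\}=0$, and a dot for $d/d\lambda$, we have

$$\dot{\mathbf S}_i=-\mathbf T_i,\qquad\dot{\mathbf J}=\mathbf k,\qquad\dot{\mathbf L}=\mathbf k+\mathbf T,\qquad\dot{\mathbf n}=-\frac{\partial\theta}{\partial\mathbf L}\times\mathbf n. \tag{9}$$

The angular velocity $\Omega$ of the triad follows from the transverse part of $\dot{\mathbf L}$ and from $\hat{\mathbf b}\cdot\dot{\mathbf n}=-\partial_L\theta$:

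$$(\Omega^n,\Omega^b,\Omega^L)=\Big(\frac{\sin\psi-T^b}{L},\ \frac{T^n}{L},\ -\partial_L\theta\Big). \tag{10}$$

In triad components we obtain the closed system

$$\dot L=\cos\psi+T^L,\qquad\dot\sigma_i=-\Big(\frac{\partial\theta}{\partial\sigma_i}+\Omega\Big)\times\sigma_i,\qquad\dot u=\mathbf e\cdot\mathbf T, \tag{11}$$

where $\sin\psi=u/(L\sin\theta)$. Given the incoming state, the only unknown initial value is $u$. We now fix it by following the curve to $L=\infty$.

## III. Exact reconstruction

**Result A.** *Every admissible function $\theta$ is the angle of an admissible map on some region $L>L_0$. Two admissible maps with the same angle coincide at all sufficiently large $L$. If $\theta$ is analytic in $(1/L,\sigma)$ at $1/L=0$, then so are the triad components of $\Delta\mathbf p$ and $\Delta\mathbf S_i$.*

The map is obtained from the unique solution of Eq. (11) on which $u\to0$:

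$$\sin\psi=\frac{u|_{\lambda=0}}{L\sin\theta},\qquad \Delta\mathbf S_i=-\int_0^\infty\! d\lambda\;\frac{\partial\theta}{\partial\mathbf S_i}\times\mathbf S_i,\qquad \mathbf L'=\mathbf L-\Delta\mathbf S. \tag{12}$$

### A. Boundary-value problem

Let $\ell$ be the running value of $L$, and reserve $(L,\sigma)$ for the initial point. Consider the region $\ell\ge L_0$, $|u|\le\kappa/4$, $\cos\psi>0$. By Eq. (4), $\mathbf T=\mathcal O(\ell^{-2})$. For $L_0$ large we then have $|\sin\psi|\le\frac12$ and $\dot\ell\ge\frac12$, so $\ell$ can serve as the parameter.

With $w=\ell u$, Eq. (11) becomes

$$\frac{d\sigma}{d\ell}=\frac{\mathcal F(\ell,\sigma,w)}{\ell^2},\qquad\frac{du}{d\ell}=\frac{\mathcal G(\ell,\sigma,w)}{\ell^2},$$

$$\mathcal F_i=-\ell^2\,\frac{(\partial\theta/\partial\sigma_i+\Omega)\times\sigma_i}{\cos\psi+T^L},\qquad\mathcal G=\ell^2\,\frac{\mathbf e\cdot\mathbf T}{\cos\psi+T^L}. \tag{13}$$

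Equation (4) implies three bounds:

1. $|\mathcal G|\le C_0$ throughout the region, for some constant $C_0$.
2. For $|w|\le2C_0$, the functions $\mathcal F$ and $\mathcal G$ are bounded together with all their derivatives under $\ell\partial_\ell$, $\partial_\sigma$ and $\partial_w$. The only delicate term is $\ell^2\Omega^n$, which contains $\ell\sin\psi=w/(\ell\sin\theta)$. It is bounded because $\kappa\ne0$.
3. $\partial_w\mathcal G=\mathcal O(1/\ell)$, since $w$ enters $\mathcal G$ only through $\psi$.

Put $\ell=L/\tau$ with $0<\tau\le1$. A solution that starts at $\sigma$ and has $u\to0$ is a fixed point of

$$\sigma(\tau)=\sigma+\frac1L\int_\tau^1d\tau'\,\mathcal F,\qquad w(\tau)=-\frac1\tau\int_0^\tau d\tau'\,\mathcal G. \tag{14}$$

We use continuous functions with the supremum norm, and a small fixed $\varepsilon$. For large $L$ the right-hand side maps the set $\|\sigma(\cdot)-\sigma\|\le\varepsilon$, $\|w\|\le2C_0$ into its interior. The differences between two inputs and between their images satisfy

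$$\|\delta\sigma_{\rm new}\|\le\frac CL\big(\|\delta\sigma\|+\|\delta w\|\big),\qquad\|\delta w_{\rm new}\|\le C\|\delta\sigma\|+\frac CL\|\delta w\|. \tag{15}$$

In the norm $\|\delta\sigma\|+L^{-1/2}\|\delta w\|$ this is a contraction with constant $\mathcal O(L^{-1/2})$. There is thus a unique fixed point, and iteration converges to it.

By bound 2 and the uniform contraction principle, the fixed point depends smoothly on $(L,\sigma)$. Differentiating Eq. (14) and using the same estimates gives, uniformly in $\tau$,

$$\frac{\partial\sigma(\tau)}{\partial\sigma}=\mathbb 1+\mathcal O(1/L),\qquad\frac{\partial w(\tau)}{\partial\sigma}=\mathcal O(1). \tag{16}$$

### B. Uniqueness

Let $\Phi$ be admissible. By Eq. (3), $u\to0$ uniformly at large $L$. A characteristic that starts at large enough $L$ therefore stays in the region above and runs to $\ell=\infty$, with $u\to0$.

Bound 1 then gives $|w|\le C_0$, and bound 2 gives $\|\sigma(\cdot)-\sigma\|=\mathcal O(1/L)$. So the characteristic is the fixed point of Eq. (14), which depends only on $\theta$. This determines $\psi$, and hence $\mathbf n'$.

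Along the curve $\mathbf S_i'$ is constant, while $\mathbf S_i'-\mathbf S_i(\lambda)\to0$. Hence $\mathbf S_i'=\lim_{\lambda\to\infty}\mathbf S_i(\lambda)$, which is Eq. (12).

### C. Existence

Now let $\theta$ be any admissible function. The fixed point defines $\psi$ at the initial state, and so a vector $\mathbf e=\mathbf n'$. The Hamiltonian flow of $F_{\mathbf e}$ from this state keeps $F_{\mathbf e}=0$. It therefore obeys Eq. (11) and follows the fixed point. Define $\Phi$ by Eq. (12). The integral converges and is $\mathcal O(1/L)$.

The image is a valid state. Indeed $\mathbf J\cdot\mathbf e=u+\mathbf e\cdot(\mathbf S_1+\mathbf S_2)$ is constant along the flow, because $\dot{\mathbf J}=\mathbf k$ is orthogonal to $\mathbf e$. Letting $u\to0$ gives $\mathbf L'\cdot\mathbf n'=0$. By construction $\Phi$ is smooth, has angle $\theta$, conserves $\mathbf J$ and commutes with rotations.

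It remains to show that the closed two-form $\varpi=\Phi^*\omega-\omega$ vanishes. We do this in three steps.

*Null directions.* Restarting the construction from a later point of the same curve gives the same $\mathbf n'$ and $\mathbf S_i'$, by uniqueness of the fixed point. So $\Phi_*\mathcal V$ leaves $\mathbf n'$ and $\mathbf S_i'$ fixed and translates $\mathbf L'$ by $\mathbf k$. The contraction of this vector with $\omega$ is $\mathbf n\cdot d\mathbf n'/\sin\theta$. By Eq. (7), so is the contraction of $\mathcal V$ with $\omega$.

Thus $\mathcal V$ is a null direction of $\varpi$, and $\varpi$, being closed, is invariant under its flow. The three generators of rotations are also null, since $\Phi$ commutes with them and $\Phi^*d\mathbf J=d\mathbf J$.

*Transport to infinity.* Because $\mathcal VL>0$, these four directions span the tangent space together with the variations of $\sigma$ at fixed $L$ and fixed triad. We therefore only need $\varpi$ on two such variations. Carry them along the characteristics to angular momentum $\ell$, which does not change the value of $\varpi$. Up to null directions they remain variations of $\sigma$, and by Eq. (16) they stay bounded. It thus suffices to show that $\varpi\to0$ on unit variations of $\sigma$ as $L\to\infty$.

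*Estimate.* By Eq. (16), $\Omega$, $\mathbf T_i$ and their variations are $\mathcal O(\ell^{-2})$ along the curve. Integrating, we find

$$\delta\Delta\mathbf S_i=\mathcal O(L^{-1}),\qquad\delta\mathbf L'=\mathcal O(L^{-1}),\qquad\delta\psi=\mathcal O(L^{-1}),\qquad\delta\mathbf n'=\mathcal O(L^{-2}).$$

Up to sign, the orbital part of $\Phi^*\omega$ is $\delta_1(\mathbf L'\times\mathbf n')\cdot\delta_2\mathbf n'-(1\leftrightarrow2)$, which is $\mathcal O(L^{-3})$. The orbital part of $\omega$ vanishes on these variations. The spin parts of $\Phi^*\omega$ and $\omega$ differ by $\mathcal O(L^{-1})$. Hence $\varpi=0$.

### D. Convergence and strong fields

If $\theta$ is analytic at $1/L=0$, then $\mathcal F$ and $\mathcal G$ are holomorphic in $(1/\ell,\sigma,w)$, with $1/\ell=\tau/L$. The estimates (15) hold for small complex $1/L$. The iterates of Eq. (14) are holomorphic and converge uniformly, so the fixed point is holomorphic. The triad obeys a linear equation with holomorphic coefficients, and the observables (12) are then holomorphic too. This completes the proof of Result A. In particular, whenever the $1/L$ series of the angle converges in this sense, so do those of the impulse and spin kicks.

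Uniqueness also extends inwards. Suppose two admissible maps have the same angle on a larger domain. Take a characteristic of the first that reaches large $L$ inside this domain without meeting $\sin\theta=0$. At its far end the maps agree, so their characteristics there solve the same equations with the same $\mathbf e$. The two curves coincide, and the maps agree along the whole curve. If both maps are real analytic, they agree on the entire connected scattering domain.

## IV. Post-Minkowskian expansion and Hamiltonian

In general relativity the conservative dynamics is available as a formal series, so we also need a formal statement. Let

$$\theta=\frac\kappa L+\sum_{N\ge2}\frac{\theta^{[N]}(\sigma)}{L^N}, \tag{17}$$

where $\kappa>0$ and the coefficients are polynomials in $\sigma$ that depend smoothly on the energy. A term of order $G^aS^c$ has $N=a+c$ when the bodies have no other length scale. Tidal couplings simply appear at higher $N$.

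**Result B.** *There is exactly one formal conservative map with angle (17) and with $\Delta\mathbf S_i,\psi=\mathcal O(1/L)$. Its impulse and spin kicks through order $G^aS^c$ need the angle only through order $G^aS^c$. It is generated by exactly one Hamiltonian of the form*

$$H=\sqrt{\mathbf p^2+m_1^2}+\sqrt{\mathbf p^2+m_2^2}+\sum_{N\ge1}\frac{V_N}{|\mathbf x|^N}. \tag{18}$$

*Here $V_1$ depends only on $\mathbf p^2$. For $N\ge2$, $V_N$ is a polynomial in $\hat{\mathbf x}\cdot\mathbf S_i$, $\hat{\mathbf p}\cdot\mathbf S_i$ and $(\hat{\mathbf x}\times\hat{\mathbf p})\cdot\mathbf S_i$ with coefficients depending on $\mathbf p^2$.*

### A. Recursion for the observables

The derivation of Eq. (5) used only the chain rule and the brackets, so it holds for formal series. Let $d_i=\sum_{N\ge1}d_i^{[N]}L^{-N}$ be the components of $\Delta\mathbf S_i$ in the incoming triad. The statement $\mathcal V\mathbf S_i'=0$ reads

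$$\partial_Ld_i=T_i-\Big[(\cos\psi-1+T^L)\,\partial_L+\sum_j\dot\sigma_j\cdot\partial_{\sigma_j}+\Omega\times\Big]d_i, \tag{19}$$

with $\dot\sigma_j$ given by Eq. (11) and $\psi$ by Eq. (3).

Equation (3) fixes $\psi$ through order $L^{-N}$ from $d_i$ through the same order. The operator in square brackets lowers the power of $L$ by at least two. At order $L^{-N-1}$, Eq. (19) therefore expresses $-Nd_i^{[N]}$ in terms of $\theta$ and the $d_j^{[M]}$ with $M<N$. This proves uniqueness. The argument is unchanged if higher coefficients contain powers of $\log L$, since $\partial_L$ is injective on decaying terms of that type.

For the truncation, note that $\theta=\mathcal O(G)$, $d_i=\mathcal O(GS)$ and $\psi=\mathcal O(G^0S)$. Dividing by $\sin\theta$ in Eq. (3) costs one power of $G$. But $\psi$ always multiplies either $d_i$, in Eq. (19), or $\sin\theta$, in Eq. (2), which restores that power. No operation lowers the degree in spin below that of any of its inputs.

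### B. Hamiltonian

We use the usual order-by-order matching [3,12], and show that the angle alone always suffices. Let $v=p_\infty E/(E_1E_2)$ be the relative velocity in the center-of-mass frame, where $E_i^2=p_\infty^2+m_i^2$. The first order gives $V_1=-\kappa v/2$.

For $N\ge2$, the potential $V_N$ first affects the angle at order $L^{-N}$, through $\partial_L\int dt\,V_N/|\mathbf x|^N$ along the straight line. Each further interaction costs at least one more power of $1/L$. On that line

$$|\mathbf x|=\frac b{\cos\chi},\qquad\hat{\mathbf x}=\sin\chi\,\mathbf n-\cos\chi\,\hat{\mathbf b},\qquad\hat{\mathbf x}\times\hat{\mathbf p}=\cos\chi\,\hat{\mathbf L}.$$

It follows that

$$\theta^{[N]}=-\frac{(N-1)p_\infty^{N-1}}{v}\int_{-\pi/2}^{\pi/2}\!d\chi\,\cos^{N-2}\!\chi\;V_N\big(\sigma^n\sin\chi-\sigma^b\cos\chi,\ \sigma^n,\ \sigma^L\cos\chi\big)+\cdots. \tag{20}$$

The omitted terms are polynomials in $\sigma$ built from the $V_M$ with $M<N$ and their $\mathbf p^2$-derivatives.

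Take a monomial of total degree $a$ in the first arguments of $V_N$ and total degree $c$ in the last. The integral sends it to the same monomial in $(\sigma^b,\sigma^n,\sigma^L)$, multiplied by

$$(-1)^a\int_{-\pi/2}^{\pi/2} d\chi\,\cos^{N-2+a+c}\chi\neq0,$$

plus terms of equal spin degree but lower degree in $\sigma^b$. The linear map in Eq. (20) is therefore triangular and invertible at each spin degree. By induction every $V_N$ exists and is unique.

The scattering map of $H$ is conservative and has the prescribed angle. By Section IV A it is the only such map, which proves Result B.

As a check, Eq. (20) reproduces the terms linear in the angle in the spinless and spin-orbit coefficients of Ref. [6]. When tail effects are present, the Hamiltonian (18) describes scattering orbits only.

## V. Quadratic-in-spin observables

### A. Results

We now assume parity invariance and expand in spin, but not in $G$. We require $\sin\theta_0\neq0$ on $[L,\infty)$, where $\theta_0$ is the spinless angle. With $\zeta_i=\sigma_i^n+i\sigma_i^b$, parity acts as $\zeta_i\to-\zeta_i$. The general angle is then

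$$\theta=\theta_0+\sum_i\alpha_i\sigma_i^L+\sum_{i,j}\Big[A_{ij}\sigma_i^L\sigma_j^L+{\rm Re}(g_{ij}\xi_i\xi_j)+f_{ij}\xi_i\bar\xi_j\Big]+\mathcal O(S^3). \tag{21}$$

All coefficients are functions of $L$. The matrix $A$ is real and symmetric, $g$ is complex and symmetric, and $f$ is Hermitian. We have absorbed a phase into $\xi_i$:

$$\xi_i=e^{i\beta_i/2}\zeta_i,\qquad\beta_i=\varphi_i-\theta_0,\qquad\varphi_i=-\int_L^\infty\!d\ell\,\alpha_i. \tag{22}$$

With $s_i=\sin(\varphi_i/2)$, define the sources

$$q_{ij}=\frac{s_is_j}{L^2\sin\theta_0},\qquad r_{ij}=\frac{s_j\sin(\theta_0-\varphi_i/2)}{L^2\sin\theta_0}-\frac{\alpha_j}{2L}\,e^{-i(\beta_i-\beta_j)/2}. \tag{23}$$

With $\beta_{ij}^\pm=\frac12(\beta_i\pm\beta_j)$, define the quadratures

$$Y_{ij}=e^{i\beta^+_{ij}}\!\int_L^\infty\!d\ell\,e^{-i\beta^+_{ij}}(g_{ij}+q_{ij}),\qquad X_{ij}=e^{i\beta^-_{ij}}\!\int_L^\infty\!d\ell\,e^{-i\beta^-_{ij}}(f_{ij}+r_{ij}), \tag{24}$$

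and set

$$K_i=\sum_j\big(Y_{ij}\xi_j+X_{ij}\bar\xi_j\big),\qquad\tilde\beta_i=\beta_i-\sum_j\sigma_j^L\Big(\alpha_j+2\int_L^\infty\!d\ell\,A_{ij}\Big). \tag{25}$$

**Result C.** *To all orders in $G$, the components of the outgoing spins in the outgoing triad are*

$$\boxed{\;\zeta_i'=e^{i\tilde\beta_i}\zeta_i+2i\sigma_i^L\,e^{i\beta_i/2}\bar K_i+\mathcal O(S^3),\qquad\sigma_i'^L=\sigma_i^L-2\,{\rm Im}(\xi_iK_i)+\mathcal O(S^3).\;} \tag{26}$$

The remaining observables follow algebraically. Define $\psi'$ by $\mathbf k=\cos\psi'\,\hat{\mathbf L}'-\sin\psi'\,\hat{\mathbf b}'$, and let unlabeled spin components be summed over both bodies. Conservation of $\mathbf J^2$, $\mathbf J\cdot\mathbf n'$ and $\mathbf J\cdot\mathbf n$ gives the exact relations

$$\begin{aligned}
(L'+\sigma'^L)^2+|\zeta'|^2&=(L+\sigma^L)^2+|\zeta|^2,\\
\sigma'^n&=\sigma^n\cos\theta+\big[\sigma^b\cos\psi+(L+\sigma^L)\sin\psi\big]\sin\theta,\\
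\sigma^n&=\sigma'^n\cos\theta-\big[\sigma'^b\cos\psi'+(L'+\sigma'^L)\sin\psi'\big]\sin\theta.
\end{aligned} \tag{27}$$

These fix $L'$, $\psi$ and $\psi'$ through $\mathcal O(S^2)$. The impulse is then given by Eq. (2). The outgoing triad is completed by $\hat{\mathbf L}'=\cos\psi'\,\mathbf k+\sin\psi'\,\mathbf k\times\mathbf n'$.

### B. Derivation

At first order in spin, Eq. (9) rotates $\mathbf S_i$ about $\hat{\mathbf L}$ by $\varphi_i$, while the triad turns by $\theta_0$. This is the spin holonomy of Bini and Damour [20]. Along a characteristic we have, to this order,

$$\frac{d\xi_i}{d\ell}=-\frac i2\,(\partial_\ell\beta_i)\,\xi_i,\qquad\zeta_i'=e^{i\beta_i}\zeta_i. \tag{28}$$

The in-plane kick in the incoming triad is $(e^{i\varphi_i}-1)\zeta_i=2is_ie^{i\theta_0/2}\xi_i$. Equation (3) and its outgoing counterpart, $L'\sin\theta\sin\psi'=\mathbf n\cdot\Delta\mathbf S$, then give

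$$\psi=-\frac{2}{\ell\sin\theta_0}\sum_js_j\,{\rm Im}(e^{-i\theta_0/2}\xi_j),\qquad\psi'=-\frac{2}{\ell\sin\theta_0}\sum_js_j\,{\rm Im}(e^{i\theta_0/2}\xi_j). \tag{29}$$

Writing out the imaginary parts, we find

$$e^{i\beta_i/2}\psi-e^{-i\beta_i/2}\psi'=\frac{2}{\ell\sin\theta_0}\sum_js_j\Big[\sin\big(\theta_0-\tfrac{\varphi_i}2\big)\xi_j+s_i\bar\xi_j\Big]. \tag{30}$$

We now go to second order. Both $\dot\ell-1$ and $\dot\sigma_i^L$ are $\mathcal O(S^2)$, and Eq. (10) gives $\Omega^n+i\Omega^b=(\psi-\sum_j\alpha_j\zeta_j)/\ell$ at first order. The in-plane part of Eq. (11) is therefore

$$\frac{d\zeta_i}{d\ell}=-i(\partial_\ell\tilde\beta_i)\zeta_i+i\sigma_i^L\Big[2e^{-i\beta_i/2}\sum_j(\bar g_{ij}\bar\xi_j+\bar f_{ij}\xi_j)+\frac{\psi-\sum_j\alpha_j\zeta_j}{\ell}\Big]. \tag{31}$$

By Eq. (8), the outgoing spins are fixed while the outgoing triad turns about $\mathbf n'$ at the rate $\sin\psi'/L'$. Hence $d\zeta_i'/d\ell=i\sigma_i^L\psi'/\ell$. Combining this with Eqs. (30) and (31) yields

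$$\frac d{d\ell}\big(\zeta_i'-e^{i\tilde\beta_i}\zeta_i\big)=-2i\sigma_i^Le^{i\beta_i/2}\sum_j\overline{\big[(g_{ij}+q_{ij})\xi_j+(f_{ij}+r_{ij})\bar\xi_j\big]}. \tag{32}$$

The quadratures (24) satisfy

$$g_{ij}+q_{ij}=-\partial_LY_{ij}+iY_{ij}\,\partial_L\beta^+_{ij},\qquad f_{ij}+r_{ij}=-\partial_LX_{ij}+iX_{ij}\,\partial_L\beta^-_{ij}. \tag{33}$$

By Eqs. (28) and (33), the right-hand side of Eq. (32) is the $\ell$-derivative of $2i\sigma_i^Le^{i\beta_i/2}\bar K_i$. This quantity and $\zeta_i'-e^{i\tilde\beta_i}\zeta_i$ both vanish at infinity, which proves the first formula in Eq. (26).

Finally, $|\mathbf S_i|^2$ is conserved. At cubic order this reads $2\sigma_i^L\Delta\sigma_i^L+4\sigma_i^L\,{\rm Im}(\xi_iK_i)=0$. It is a polynomial identity, so we may cancel $\sigma_i^L$ and obtain the second formula.

### C. Time reversal

Time reversal $\mathcal T$ flips $\mathbf n$, $\mathbf L$ and $\mathbf S_i$. In triad components it sends $\zeta_i\to\bar\zeta_i$ and leaves $L$ and $\sigma_i^L$ alone. Suppose $\Phi^{-1}=\mathcal T\Phi\mathcal T$.

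The reversed event starts from $\bar\zeta_i'$, which by Eq. (28) amounts to $\xi_i\to\bar\xi_i$ at leading order. It also has the opposite $\Delta\sigma_i^L$. So ${\rm Im}(\xi_iK_i)$ is odd under conjugation of the $\xi_j$, and all $Y_{ij}$ and $X_{ij}$ are real. Splitting Eq. (33) into real and imaginary parts gives

$$\begin{aligned}
{\rm Im}\,g_{ij}&=(\partial_L\beta_{ij}^+)\int_L^\infty\!d\ell\,\big({\rm Re}\,g_{ij}+q_{ij}\big),\\
{\rm Im}(f_{12}+r_{12})&=(\partial_L\beta_{12}^-)\int_L^\infty\!d\ell\;{\rm Re}(f_{12}+r_{12}).
\end{aligned} \tag{34}$$

These four relations fix the coefficients of the four structures $\sigma_i^b\sigma_j^n$, called $\theta^{(n;2,4,i,j)}$ in Ref. [6]. That reference showed that time-reversal-odd conservative terms follow from lower PM orders, one order at a time. For the angle, Eq. (34) sums this recursion in closed form.

To expand it, take $i=j=1$ and drop the body labels. Let $h=e^{i\beta}g$, so that $\theta$ contains ${\rm Re}(h\zeta^2)$, and let $\tilde h=h+e^{i\beta}q$. A superscript $(a)$ denotes the term of order $G^a$. We have $\beta^{(a)}\propto L^{-a}$ and $Y^{(a)}\propto L^{-a-1}$. From $\tilde h=e^{i\beta}(-\partial_LY+iY\partial_L\beta)$ it follows that ${\rm Re}\,\tilde h^{(a)}=(a+1)Y^{(a)}/L$ for $a\le3$, and

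$$\begin{aligned}
{\rm Im}\,\tilde h^{(3)}&=\tfrac23\beta^{(1)}\,{\rm Re}\,\tilde h^{(2)},\\
{\rm Im}\,\tilde h^{(4)}&=\tfrac34\beta^{(1)}\,{\rm Re}\,\tilde h^{(3)}+\tfrac13\beta^{(2)}\,{\rm Re}\,\tilde h^{(2)}+\Big[\tfrac1{12}(\beta^{(1)})^3-\tfrac12\beta^{(3)}\Big]\tilde h^{(1)}.
\end{aligned} \tag{35}$$

The second line gives a generic-spin $G^4S^2$ coefficient in terms of 3PM data.

### D. Checks

The first line of Eq. (35) can be compared algebraically with the two-loop coefficients printed in Appendix B of Ref. [6]. With $M=m_1+m_2$, the dictionary is

$$m_1^2\,{\rm Im}\,h^{(3)}=\frac{G^3EM^2\sqrt{\gamma^2-1}}{2b^5}\,\theta_{\rm cons}^{(3;2,4,1,1)}. \tag{36}$$

The shift from the covariant to the canonical impact parameter does not involve $\sigma^n$, so it does not affect this structure. The known spinless and spin-orbit angles [4,20,21], converted to canonical variables, give

$$\begin{aligned}
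\theta_0^{(1)}&=\frac{2GE(2\gamma^2-1)}{(\gamma^2-1)b},\qquad\beta^{(1)}=-\frac{2G\,[(2\gamma^2-1)m_1+\gamma m_2]}{(\gamma^2-1)b},\\
\beta^{(2)}&=-\frac{\pi G^2\,[3(5\gamma^2-1)m_1^2-(5\gamma^3-15\gamma^2-9\gamma+3)m_1m_2+6\gamma m_2^2]}{4(\gamma^2-1)b^2}.
\end{aligned} \tag{37}$$

*Finite-size terms.* The source $q$ is independent of the quadrupole coupling $C_{{\rm E},1}$. The part of Eq. (36) proportional to $C_{{\rm E},1}$ must therefore contain $\beta^{(1)}$ as a factor. The published expression does factorize in this way:

$$M^2\theta_{\rm cons}^{(3;2,4,1,1)}\Big|_{C_{{\rm E},1}}=\frac{3\pi C_{{\rm E},1}\,[(2\gamma^2-1)m_1+\gamma m_2]\,[3(5\gamma^2-1)m_1+(15\gamma^2-1)m_2]}{4(\gamma^2-1)^{5/2}}. \tag{38}$$

Equation (35) then requires

$$m_1^2\,{\rm Re}\,h^{(2)}\Big|_{C_{{\rm E},1}}=-\frac{9\pi G^2E\,C_{{\rm E},1}\,[3(5\gamma^2-1)m_1+(15\gamma^2-1)m_2]}{32(\gamma^2-1)b^4}. \tag{39}$$

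In the Appendix we confirm the limit $m_1\to0$ of this value by an independent calculation.

*Kerr terms.* Since the relation is algebraic in the masses, we may test it where $\beta^{(1)}=0$, namely at $m_1=-\gamma m$ and $m_2=(2\gamma^2-1)m$. There it reduces to ${\rm Im}\,h^{(3)}=-\beta^{(2)}\theta_0^{(1)}/(4L^2)$, which probes the nonlinear source $q$. This prediction and the published coefficient both give

$$m_1^2\,{\rm Im}\,h^{(3)}=-\frac{\pi G^3Em^2\,\gamma\,(10\gamma^5-6\gamma^4-8\gamma^3-3\gamma^2+6\gamma+3)}{8(2\gamma^2-1)(\gamma^2-1)^2\,b^5}. \tag{40}$$

*Mixed terms.* The leading terms of $\beta^+_{12}$ and $\beta^-_{12}$ vanish at $\gamma=\frac12$ and $\gamma=-\frac12$ respectively. At these values Eq. (34) and the published $\theta_{\rm cons}^{(3;2,4,1,2)}$ agree on

$$\begin{aligned}
m_1m_2\,{\rm Im}\big(e^{i\beta_{12}^+}g_{12}\big)^{(3)}\Big|_{\gamma=1/2}&=\frac{\pi G^3E}{18b^5}\,(15m_1^2+37m_1m_2+15m_2^2),\\
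m_1m_2\,{\rm Im}\big(e^{i\beta_{12}^-}f_{12}\big)^{(3)}\Big|_{\gamma=-1/2}&=\frac{5\pi G^3E}{6b^5}\,(m_2^2-m_1^2).
\end{aligned} \tag{41}$$

Our formulae also account for the denominators $2\gamma^2-1$ in those coefficients. They arise from expanding $1/\sin\theta_0$ in Eq. (23).

## VI. Conclusions

We have shown that the total deflection angle carries the whole conservative scattering dynamics of two spinning bodies. The property found in Ref. [6] at $\mathcal O(G^3S^2)$ follows from symplectic geometry, angular momentum conservation and the long-range monopole force. It holds at every PM and spin order, and exactly at large angular momentum. Conversely, every admissible angle occurs, so these principles allow no further reduction of the data.

The transport equation (5) is the direct gauge-invariant relation that Ref. [6] called for. Through quadratic order in spin its solution is Eq. (26). A future generic-spin calculation of $|\Delta\mathbf p|$ at 4PM order or beyond will therefore supply both conservative spin kicks and the out-of-plane impulse with no further loop integration.

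There are three limitations. The input is the angle for generic spin orientations, so the aligned-spin angle of Ref. [11] is not enough by itself. Result A applies to any model with an admissible scattering map, but does not assert that the PM series of general relativity converges. Finally, the argument needs a canonical map. It covers the radiation-reaction terms that the 3PM Magnusian contains [16], but not the loss of energy and angular momentum. Including the radiation field in the phase space is the natural route to a dissipative version.

## Appendix: Test-body quadrupole

Let $m_1\to0$, so that body 1 follows a Schwarzschild geodesic with parallel-transported spin. The finite-size coupling adds $\delta H=C_{{\rm E},1}\mathcal E_{rs}S_1^rS_1^s/(2m_1)$ per unit proper time, where $\mathcal E_{rs}$ is the tidal tensor. Set $j=L/m_1$, $y=j/r$ and $\epsilon=Gm_2/j$, and let $\chi$ be the orbital angle from periastron.

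The in-plane eigenvalues of $\mathcal E_{rs}$ are $-(2+3y^2)Gm_2/r^3$ and $Gm_2/r^3$. The eigenvectors turn relative to a parallel frame through an angle $\Psi$, with $d\Psi/d\chi=\gamma/(1+y^2)$ [22]. Comparison with $\Delta\sigma^L$ in Eq. (26) identifies the traceless in-plane part of the integrated $\delta H$ as $-Y\,{\rm Re}\,\xi^2$. Thus

$$m_1^2Y=-\frac{3C_{{\rm E},1}Gm_1m_2}{4j^2}\int d\chi\;y\,{\rm Re}\,W^2,\qquad W=\sqrt{1+y^2}\,e^{i\Psi}.$$

The geodesic equations give $\partial_\chi^2y+y=\epsilon(1+3y^2)$ and $\partial_\chi^2W+W=3\epsilon yW$. With $\rho=\sqrt{\gamma^2-1}$, the solutions through first order in $\epsilon$ are

$$y=\rho\cos\chi+\epsilon(1+2\rho^2-\rho^2\cos^2\chi),$$

$$W=\gamma\cos\chi+i\sin\chi+\epsilon\rho\big[\gamma(2-\cos^2\chi)-i\sin\chi\cos\chi\big].$$

Since $y$ vanishes at the endpoints, we may integrate over $|\chi|<\pi/2$ at this order. The term linear in $\epsilon$ is $\epsilon\pi\rho^2(15\gamma^2-1)/8$. Using $j=\rho b$ and ${\rm Re}\,h^{(2)}=3Y^{(2)}/L$, we obtain

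$$m_1^2\,{\rm Re}\,h^{(2)}=-\frac{9\pi G^2m_2^2\,C_{{\rm E},1}(15\gamma^2-1)}{32(\gamma^2-1)b^4},$$

in agreement with Eq. (39).

## References

[1] T. Damour, Phys. Rev. D **94**, 104015 (2016), arXiv:1609.00354.

[2] G. Kälin and R. A. Porto, JHEP **01** (2020) 072, arXiv:1910.03008.

[3] C. Cheung, I. Z. Rothstein and M. P. Solon, Phys. Rev. Lett. **121**, 251101 (2018), arXiv:1808.02489.

[4] J. Vines, Class. Quant. Grav. **35**, 084002 (2018), arXiv:1709.06016.

[5] G. U. Jakobsen and G. Mogull, Phys. Rev. Lett. **128**, 141102 (2022), arXiv:2201.07778.

[6] G. U. Jakobsen and G. Mogull, Phys. Rev. D **107**, 044033 (2023), arXiv:2210.06451.

[7] D. Akpinar, F. Febres Cordero, M. Kraus, A. Smirnov and M. Zeng, Phys. Rev. Lett. **135**, 041602 (2025), arXiv:2502.08961.

[8] K. Haddad, G. U. Jakobsen, G. Mogull and J. Plefka, arXiv:2510.00988.

[9] G. U. Jakobsen, G. Mogull, J. Plefka, B. Sauer and Y. Xu, Phys. Rev. Lett. **131**, 151401 (2023), arXiv:2306.01714.

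[10] G. U. Jakobsen, G. Mogull, J. Plefka and B. Sauer, Phys. Rev. Lett. **131**, 241402 (2023), arXiv:2308.11514.

[11] T. Ahmed and S. M. Hasan, arXiv:2611.29670.

[12] Z. Bern, A. Luna, R. Roiban, C.-H. Shen and M. Zeng, Phys. Rev. D **104**, 065014 (2021), arXiv:2005.03071.

[13] P. H. Damgaard, L. Planté and P. Vanhove, arXiv:2107.12891.

[14] J.-H. Kim, J.-W. Kim, S. Kim and S. Lee, arXiv:2410.22988.

[15] R. Gonzo and C. Shi, arXiv:2405.09687.

[16] R. Gonzo, G. Mogull and B. Sauer, arXiv:2611.25090.

[17] G. U. Jakobsen, *Gravitational Scattering of Compact Bodies from Worldline Quantum Field Theory*, arXiv:2308.04388.

[18] A. Clark, G. Pratten and P. Schmidt, arXiv:2606.24432.

[19] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, 1989).

[20] D. Bini and T. Damour, arXiv:1709.00590 and arXiv:1805.10809.

[21] Z. Liu, R. A. Porto and Z. Yang, JHEP **06** (2021) 012, arXiv:2102.10059.

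[22] J.-A. Marck, Proc. R. Soc. Lond. A **385**, 431 (1983).
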